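# Exact Walls at Finite Gauge Coupling on Symmetric Target Spaces in Five Dimensional Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find BPS walls of Randall–Sundrum type in closed form in five-dimensional supergravity with a dynamical vector multiplet. The scalar manifold is the smooth symmetric space $\mathbb R\times \mathbb HH^{n_H}$, and the gravitational and gauge couplings vary continuously. The family includes multi-walls at arbitrary positions. It has a weak gravity limit at fixed tension, and it contains the Eguchi–Hanson wall of Arai, Fujita, Naganuma and Sakai as an infinite coupling limit. We also construct exact walls for every very special geometry. In smooth models with hypermultiplets alone, the tension of a wall with a periodic phase modulus is quantized, which forbids a weak gravity limit.

## Introduction

Four-dimensional gravity can be bound to a wall in a non-compact fifth dimension [1]. The metric

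$$ds^2=e^{2U(y)}\eta_{mn}dx^mdx^n+dy^2 \tag{1}$$

does this if $U$ falls linearly at both ends. A smooth supersymmetric version therefore needs a BPS flow between two infrared (IR) vacua.

Vector multiplets alone cannot produce such a flow [2]. Ceresole, Dall'Agata, Kallosh and Van Proeyen [3] asked whether vector multiplets and hypermultiplets together can. In their symmetric model, the flows through a zero of the superpotential ended in naked singularities. With hypermultiplets alone, a symmetric target cannot have two isolated supersymmetric vacua [4]. Walls were then found on inhomogeneous quaternionic manifolds [5,6], but these have no weak gravity limit.

Arai, Fujita, Naganuma and Sakai [7] obtained an exact wall with such a limit by deforming the massive Eguchi–Hanson model, and Ref. [8] extended it to multi-walls. The wall of Ref. [7], however, runs along a conical singularity of the target, except at discrete values of order one of the dimensionless gravitational coupling. Both papers proposed to remove the singularity by giving a kinetic term to the vector multiplet used in the quotient, and expected the solutions to survive unchanged. Exact walls at finite gauge coupling are known in global supersymmetry [9,10]. We know of no closed-form wall between two IR vacua at finite gauge coupling in five-dimensional supergravity.

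The purpose of this paper is to construct such walls. Our results are as follows.

1. With one vector multiplet and five hypermultiplets on $\mathbb HH^5$, there is an elementary wall for continuous ranges of the gravitational coupling $\kappa$, the gauge coupling $g$ and an asymmetry parameter $a$. With $5p$ hypermultiplets there are $p$ walls at arbitrary positions.
2. The limit $\kappa\to0$ can be taken at fixed $g$, width and tension, and the target is smooth and complete throughout. With two more hypermultiplets, the limit $g\to\infty$ gives the wall of Ref. [7]. That wall does not itself solve the equations at finite $g$.
3. Every very special manifold of positive dimension supports an exact wall between two IR vacua, for a suitable Abelian gauging of $\mathbb HH^9$.
4. If a wall of a smooth, complete hypermultiplet model has a periodic phase modulus, then $\kappa^2$ times its tension is an integer multiple of the corresponding mass.

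Our strategy is to prescribe the profile and read off the matter content that supports it. This idea, and the function $F$ used below, come from Blaschke's work without gravity [10]. Gravity requires two new ingredients. We make the denominator of the hypermultiplet metric proportional to the cubic norm of the vector multiplets along the wall, and we use hypermultiplets of unequal charges. The BPS equations then become polynomial identities.

## Bosonic action of the model

We use the general Abelian gauged theory [11] in the form of Sec. 2 of Ref. [3]. The vector multiplet scalars $M^I$, $I=0,\dots,n_V$, lie on the surface $\mathcal N(M)=m^3$, where $\mathcal N$ is a cubic form and $m$ is a mass. We write $\mathcal N_I=\partial_I\mathcal N$ and $G_{IJ}=-\frac12\partial_I\partial_J\ln\mathcal N$. The admissible cone is the region where $\mathcal N>0$ and $G_{IJ}$ is positive definite. Omitting the Chern–Simons term, the action is

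$$\kappa^2e^{-1}\mathcal L=\tfrac12R-\tfrac14G_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\tfrac12G_{IJ}\partial_\mu M^I\partial^\mu M^J-\tfrac12g_{XY}D_\mu q^XD^\mu q^Y-V, \tag{2}$$

$$V=\tfrac12|K|^2+\tfrac12|\nabla_M\vec P|^2-\tfrac23|\vec P|^2,\qquad K=M^IK_I,\quad \vec P=M^I\vec P_I . \tag{3}$$

Here $K_I$ are the gauged Killing vectors, $\vec P_I$ are their moment maps, and $\nabla_M$ is the gradient on the surface. Our $M^I$ and $|\vec P|$ are the $mh^I$ and $3gW$ of Ref. [3].

The hypermultiplet manifold is $\mathbb HH^{n_H}=Sp(n_H,1)/(Sp(n_H)\times Sp(1))$. It is the ball

$$D\equiv1-\sum_{A}\left(|z_A|^2+|\tilde z_A|^2\right)>0 ,$$

where $z_A,\tilde z_A$ are $\kappa$ times the fields $\phi_1,\phi_2$ of Refs. [7,8]. A diagonal gauging is specified by real constants $\nu_{AI}$ and $\alpha_I$. The generator $K_I$ rotates $z_A$ with charge $\nu_{AI}$ and $\tilde z_A$ with charge $\nu_{AI}+2\alpha_I$. With $d_{AI}=\nu_{AI}+\alpha_I$, the moment maps are [8], up to the orientation of the axes,

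$$P^3_I=\frac2D\Big[\sum_Ad_{AI}\left(|z_A|^2-|\tilde z_A|^2\right)-\alpha_I\Big],\qquad P^1_I+iP^2_I=\frac4D\sum_Ad_{AI}\,\bar z_A\tilde z_A . \tag{4}$$

On $\tilde z=0$ the metric is

$$g_{XY}dq^Xdq^Y=4\left(\frac{|dz|^2}{D}+\frac{|\bar z\cdot dz|^2}{D^2}\right). \tag{5}$$

Our main model has $n_V=1$. It depends on $\xi>0$, $\varepsilon>0$ and a real number $a$:

$$\mathcal N=M^0\left[(M^0)^2-\varepsilon bM^0M^1-\varepsilon(M^1)^2\right],\qquad b\equiv\frac{\xi a}{3+\xi}, \tag{6}$$

$$\alpha_I=-\xi\,(a,1),\qquad \nu_{AI}=(\ell_A,-k_A). \tag{7}$$

The hypermultiplet $A$ has gauge charge $k_A$ and mass parameter $m\ell_A$; these will be specified below. The parameter $\xi$ measures the strength of gravity, and $\varepsilon$ is proportional to $1/g^2$.

Put $t=M^1/M^0$ and $n(t)=\mathcal N(1,t)=1-\varepsilon bt-\varepsilon t^2$. The metric on the surface $\mathcal N=m^3$ is

$$G_{tt}=\frac{2n_t^2-3nn_{tt}}{6n^2}=\frac{n_t^2+3\varepsilon n}{3n^2}. \tag{8}$$

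It is positive between the two roots of $n$ and has a double pole at each, so the roots are at infinite distance. The vector $M^I$ is $G$-orthogonal to the surface and has positive norm, so the gauge kinetic matrix is positive too. The full scalar manifold is thus isometric to $\mathbb R\times\mathbb HH^{n_H}$ for all values of the parameters.

## BPS equation

In this section the cubic form is arbitrary until Eq. (15). We set $\tilde z_A=0$. This is consistent, because $\tilde z\to-\tilde z$ is an isometry that commutes with the gauging and preserves $V$. We also set the gauge fields to zero and take the phases of $z_A$ constant, so that the currents vanish.

With $x_A=|z_A|^2$, all moment maps then point along the third axis:

$$P_I\equiv P_I^3=2\Big(\frac1D\sum_A\nu_{AI}x_A-\alpha_I\Big),\qquad \mathcal W\equiv M^IP_I . \tag{9}$$

According to Sec. 2.2 of Ref. [3], the metric (1) preserves four supercharges if the direction of $\vec P$ is independent of the vector multiplet scalars and

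$$\varphi'=\operatorname{grad}\mathcal W,\qquad U'=-\tfrac13\mathcal W , \tag{10}$$

where $\varphi$ denotes all scalars and a prime is $d/dy$. The first condition holds here identically. We use the signed function $\mathcal W$, so Eq. (10) and the Killing spinor $e^{U/2}\epsilon_0$ are smooth where $\mathcal W$ changes sign. On $\tilde z=0$ one has $V=\frac12|\operatorname{grad}\mathcal W|^2-\frac23\mathcal W^2$, so Eq. (10) also implies the field equations.

Inverting the metric (5) gives

$$z_A'=\frac D2\Big(\frac{\partial\mathcal W}{\partial\bar z_A}-z_A\sum_B\bar z_B\frac{\partial\mathcal W}{\partial \bar z_B}\Big)=(\nu_A\cdot M)\,z_A .$$

For the vector multiplets, Eq. (10) reads $G_{IJ}M^{J\prime}=P_I-\mathcal W\mathcal N_I/(3m^3)$. The left side equals $-\mathcal N_I'/(2m^3)$. Using $U'=-\mathcal W/3$ we obtain

$$\left(e^{2U}\mathcal N_I(M)\right)'=-2m^3e^{2U}P_I . \tag{11}$$

The equations for $z_A$ and $U$ can be integrated for any trajectory of $M$. Let $\sigma^I(\tau)$ be a curve whose velocity $v=\dot\sigma$ lies in the admissible cone, and put $n=\mathcal N(v)$. Define

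$$M=\frac{m\,v}{n^{1/3}},\qquad dy=\frac{n^{1/3}}{2m}\,d\tau,\qquad x_A=c_Ae^{\nu_A\cdot\sigma},\qquad e^{3U}\propto D\,e^{\alpha\cdot\sigma}, \tag{12}$$

with constants $c_A\ge0$. Since $\sigma'=2M$, the equation for $z_A$ holds. Differentiating the last relation gives $3U'=-\mathcal W$. Only Eq. (11) remains.

We now impose the ansatz

$$1-\sum_Ax_A=E\,n , \tag{13}$$

with a constant $E>0$. It keeps the solution inside the ball. It also cancels the fractional powers of $n$, because

$$e^{2U}\mathcal N_I(M)\propto m^2\left(Ee^{\alpha\cdot\sigma}\right)^{2/3}\mathcal N_I(v).$$

Equation (11) therefore becomes

$$\sum_A\nu_{AI}x_A=E\Big[\alpha_I\,n-\frac12\frac{d}{d\tau}\mathcal N_I(v)-\frac13(\alpha\cdot v)\,\mathcal N_I(v)\Big]. \tag{14}$$

**Any solution of Eqs. (13) and (14) with $c_A\geq0$ is an exact BPS solution.** Both equations are linear in the $c_A$.

Contracting Eq. (14) with $v^I$ gives $\sum_A\dot x_A=-E\dot n$, which is the derivative of Eq. (13). If $v^0=1$, the $I=0$ component is therefore redundant. For $v=(1,t)$ and the charges (7), the one remaining component is

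$$\sum_Ak_Ax_A=E\Big[\xi n+\tfrac12n_{tt}\,\dot t-\tfrac{\xi}{3}(a+t)\,n_t\Big]. \tag{15}$$

## Wall solutions and thin wall limit

Choose numbers $-1=\mu_0<\mu_1<\dots<\mu_p=1$ and $f_j>0$. Set

$$F=\sum_{j=0}^pf_je^{\mu_j\tau},\qquad u_j=\frac{f_je^{\mu_j\tau}}{F},\qquad \sigma=(\tau,\ln F). \tag{16}$$

Then $\sum_ju_j=1$, and $t=\dot F/F$ increases from $-1$ to $1$. We have

$$t=\sum_j\mu_ju_j,\qquad 1-t^2=\sum_{i,j}(1-\mu_i\mu_j)u_iu_j,\qquad \dot t=\tfrac12\sum_{i,j}(\mu_i-\mu_j)^2u_iu_j . \tag{17}$$

A monomial $u_{j_1}\cdots u_{j_k}$ is a constant times $e^{\ell\tau}F^{-k}$, with $\ell=\mu_{j_1}+\dots+\mu_{j_k}$. This is exactly the form that Eq. (12) requires for a hypermultiplet with charges $(k,\ell)$. It is therefore enough to find homogeneous polynomials $X_k(u)$ of degree $k$, with non-negative coefficients, such that $\sum_kX_k$ and $\sum_kkX_k$ take the values required by Eqs. (13) and (15).

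We introduce an optional parameter $\lambda$ and assume

$$0\le\lambda\le\frac\xi2-\varepsilon\Big(4+\frac{5\xi}6\Big),\qquad \varepsilon(1+|b|)<1 . \tag{18}$$

The second condition ensures $n>0$ on $[-1,1]$. Define

$$\xi_0=\frac\xi2-\frac{\varepsilon\xi}{6}+\frac{\varepsilon b^2(3+\xi)}6,\qquad E=\frac1{1-\varepsilon+\xi_0+\lambda}>0 . \tag{19}$$

The solution is

$$\begin{aligned}
X_1&=2\lambda E,\\
X_2&=E\left[\xi_0-\lambda+\varepsilon bt-\varepsilon\left(3+\tfrac\xi3\right)(1-t^2)+\varepsilon\dot t\,\right],\\
X_3&=E\varepsilon\left[\left(2+\tfrac\xi3\right)(1-t^2)-\dot t\,\right].
\end{aligned} \tag{20}$$

To verify it, add the three lines:

$$X_1+X_2+X_3=E\left[\xi_0+\lambda+\varepsilon bt-\varepsilon(1-t^2)\right]=1-En .$$

This is Eq. (13). The weighted sum is

$$X_1+2X_2+3X_3=E\left[2\xi_0+2\varepsilon bt+\tfrac{\varepsilon\xi}3(1-t^2)-\varepsilon\dot t\,\right],$$

while the right side of Eq. (15) is

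$$E\left[\xi+\tfrac13\varepsilon\xi ab+\tfrac23\varepsilon\xi(a-b)t-\tfrac13\varepsilon\xi t^2-\varepsilon\dot t\,\right].$$

These agree, because $\xi(a-b)=3b$ and $\xi ab=b^2(3+\xi)$.

It remains to check positivity. By Eq. (17),

$$X_1=2\lambda E\sum_ju_j,\qquad X_2=E\sum_{i,j}A_{ij}u_iu_j,\qquad X_3=E\varepsilon\sum_{i,j,l}B_{ij}u_iu_ju_l ,$$

where, with $s=\mu_i+\mu_j$,

$$\begin{aligned}
A_{ij}&=\xi_0-\lambda+\varepsilon\left[\tfrac12(s^2+bs)-\left(3+\tfrac\xi3\right)+\left(1+\tfrac\xi3\right)\mu_i\mu_j\right],\\
B_{ij}&=\left(1+\tfrac\xi3\right)(1-\mu_i\mu_j)+1-\tfrac12(\mu_i^2+\mu_j^2).
\end{aligned} \tag{21}$$

Since $|\mu_j|\le1$, we have $B_{ij}\ge0$, and $B_{00}=B_{pp}=0$. Next use $s^2+bs\ge-b^2/4$, $\mu_i\mu_j\ge-1$ and $\xi_0\ge\xi/2-\varepsilon\xi/6+\varepsilon b^2/2$. They give

$$A_{ij}\ge\frac\xi2-\lambda-\varepsilon\Big(4+\frac{5\xi}6\Big)\ge0 .$$

This completes the verification.

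The model needs one hypermultiplet for each distinct pair $(k,\ell)$ that occurs:

- $k=2$, with $\ell=\mu_i+\mu_j$;
- $k=3$, with $\ell=\mu_i+\mu_j+\mu_l\neq\pm3$;
- $k=1$, with $\ell=\mu_j$, only if $\lambda>0$.

Each $x_A$ is the sum of the monomials carrying its charges. For $\lambda=0$ and equally spaced $\mu_j$, we have $n_H=(2p+1)+(3p-1)=5p$.

The action does not depend on the $f_j$, so their $p$ ratios are moduli. When the walls are well separated, they sit at $\tau_j=\ln(f_{j-1}/f_j)/(\mu_j-\mu_{j-1})$. The metric is

$$\boxed{\;ds^2=\left(1-\varepsilon bt-\varepsilon t^2\right)^{2/3}\left[\left(e^{a\tau}F\right)^{-2\xi/3}\eta_{mn}dx^mdx^n+\frac{d\tau^2}{4m^2}\right].\;} \tag{22}$$

For a single wall, take $F=2\cosh\tau$, so that $t=\tanh\tau$ and $u_\pm=(1\pm t)/2$. The hypermultiplet profiles $x_{k,\ell}$ are

$$\begin{aligned}
x_{1,\pm1}&=2\lambda E\,u_\pm, &
x_{2,\pm2}&=E(\xi_0-\lambda\pm\varepsilon b)\,u_\pm^2,\\
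x_{2,0}&=2E\left[\xi_0-\lambda-\varepsilon\left(4+\tfrac{2\xi}3\right)\right]u_+u_-,\qquad &
x_{3,\pm1}&=4E\varepsilon\left(1+\tfrac\xi3\right)u_+u_-u_\pm .
\end{aligned} \tag{23}$$

For $\lambda=0$ only five hypermultiplets are needed. For $a=\lambda=0$ and $\varepsilon=3\xi/(24+5\xi)$, the field $x_{2,0}$ vanishes and four suffice.

As a separate check, take this last case with $\xi=3$, $\varepsilon=3/13$ and $2m=1$. At $\tau=0$, Eq. (22) gives $-3U''=45/13$. Equations (8) and (5) give $3/13$ and $42/13$ for the two contributions to $|\varphi'|^2$. The Einstein equation $-3U''=|\varphi'|^2$ is satisfied.

The function $n$ is bounded above and away from zero along the wall. Hence $y$ covers the whole real line and the curvature is bounded. At the two ends the scalars converge to zeros of the flow (10), which are fully supersymmetric vacua, and

$$U'(\pm\infty)=-\frac{2m\xi}3\,\frac{a\pm1}{n(\pm1)^{1/3}} . \tag{24}$$

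For $|a|<1$ both ends are IR vacua. Then $\int e^{2U}dy$ is finite, so the four-dimensional graviton is normalizable [12]. For $|a|=1$ one end is flat, and for $|a|>1$ one end is ultraviolet. All three classes of Ref. [7] are thus realized on a symmetric space.

The tension is

$$T_w=\frac{\mathcal W(+\infty)-\mathcal W(-\infty)}{\kappa^2}=\frac{2m\xi}{\kappa^2}\left[\frac{1+a}{n(1)^{1/3}}+\frac{1-a}{n(-1)^{1/3}}\right]. \tag{25}$$

The vacuum energies are $\Lambda_c^\pm=-6U'(\pm\infty)^2/\kappa^2$. For $a=0$ they are equal and obey the Randall–Sundrum relation $\sqrt{-\Lambda_c}=\kappa T_w/\sqrt6$.

The thin wall limit is $m\to\infty$ with $m\xi$, $a$ and $f_j$ fixed. Equation (18) then forces $\varepsilon\to0$, and

$$U(y)-U(0)\to-\tfrac23m\xi\left(|y|+ay\right).$$

For $a=0$ this is the metric of Ref. [1].

## Walls for an arbitrary very special geometry

The cubic form (6) was chosen to give short formulas. Now let $\mathcal N$ be any cubic form with $n_V\ge1$. Let $M_+\neq M_-$ be two points of its very special manifold whose chord lies in the admissible cone.

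**There is an Abelian gauging of some $\mathbb HH^{n_H}$ with an elementary BPS wall from an IR vacuum at $M_-$ to an IR vacuum at $M_+$. If the two points are sufficiently close, $n_H=9$ is enough.**

To prove this, choose a basis in which $M_\pm=m(1,\pm1,0,\dots,0)$, and take

$$\sigma=(\tau,\ln2\cosh\tau,0,\dots,0),\qquad \alpha=(0,-\xi,0,\dots,0).$$

Then $t=\tanh\tau$, and $n(t)=\mathcal N(1,t,0,\dots,0)$ is a positive polynomial on $[-1,1]$ of degree at most three.

We use two gauge charges, $3\le k<k'$, each with the full set of monomials in $u_\pm$. Thus $n_H=k+k'+2$. Equations (13) and (15) become

$$X_k+X_{k'}=1-En,\qquad kX_k+k'X_{k'}=E\left[\xi\rho+\tfrac12(1-t^2)n_{tt}\right], \tag{26}$$

where $\rho=n-\frac13tn_t$. They determine $X_k$ and $X_{k'}$ as polynomials in $t$ of degree at most three. We must arrange that all their coefficients are positive when they are written as homogeneous polynomials in $u_\pm$ of degrees $k$ and $k'$.

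*Nearby points.* Fix $\xi>0$, and take $k=3$, $k'=4$ and $E=7/(7+2\xi)$. As $M_+\to M_-$, the polynomial $n$ tends to $1$, and both $X_3$ and $X_4$ tend to the constant $(1-E)/2$. This constant equals $\frac12(1-E)(u_++u_-)^r$ for any $r$, which has strictly positive coefficients. Positivity therefore holds for close enough points.

*General points.* By the first expression in Eq. (8), positivity of $G_{tt}$ means that $h=n^{1/3}$ is concave. Hence

$$\rho=h^2(h-th_t)\ge h^2h(0)>0\qquad\text{on }[-1,1].$$

Fix $0<E<1/\max n$, and choose $0<\theta<\theta'$ such that

$$\theta(1-En)<E\rho<\theta'(1-En)\qquad\text{on }[-1,1].$$

Set $k=\lceil\theta\xi\rceil$ and $k'=\lceil\theta'\xi\rceil$. As $\xi\to\infty$, the solutions of Eq. (26) converge coefficientwise to

$$\frac{\theta'(1-En)-E\rho}{\theta'-\theta}\qquad\text{and}\qquad\frac{E\rho-\theta(1-En)}{\theta'-\theta},$$

both strictly positive on $[-1,1]$.

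In the basis $\binom kju_+^ju_-^{k-j}$, the coefficients of $u_+^r$ are $\binom jr/\binom kr=(j/k)^r+O(1/k)$. The coefficients of a cubic therefore equal its values at $u_+=j/k$, up to a uniform error $O(1/k)$. So they are all positive for large $\xi$.

*The other components.* For $I\ge2$, the right side of Eq. (14) is again a polynomial in $t$ of degree at most three. Expand it in the monomials $u_+^ju_-^{k-j}$. For each hypermultiplet of charge $k$, define $\nu_{AI}$ as the ratio of this coefficient to the corresponding positive coefficient of $X_k$. For those of charge $k'$, set $\nu_{AI}=0$. Because $\sigma^I=0$ for $I\geq2$, these choices do not change the $x_A$.

All components of Eq. (14) now hold. The warp factor is $e^{3U}\propto n\,(\cosh\tau)^{-\xi}$, so both ends are IR vacua. This proves the statement.

The result applies in particular to the homogeneous very special geometries, such as $\mathcal N=M^0(M^1)^2$ and $\mathcal N=M^0M^1M^2$. In this general construction the vacua may have flat directions.

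## Weak gravity limit

We return to the model (6) with $\lambda=0$ and no hypermultiplets of charge one. Introduce the variables of global supersymmetry,

$$\xi=\kappa^2\Lambda^3,\qquad \varepsilon=\frac{\kappa^2m^2}{g^2},\qquad (z,\tilde z)=\kappa(\phi,\tilde\phi),\qquad \Sigma=mt . \tag{27}$$

The first condition in Eq. (18) becomes

$$g^2\Lambda^3\ge m^2\left(8+\tfrac53\kappa^2\Lambda^3\right). \tag{28}$$

For any $g^2\Lambda^3>8m^2$, the wall therefore exists for all sufficiently small $\kappa$. As $\kappa\to0$ the graviphoton decouples, and Eqs. (2)–(4) reduce to supersymmetric QED:

$$\mathcal L=-\frac{F_{\mu\nu}^2}{4g^2}-\frac{(\partial\Sigma)^2}{2g^2}-2\sum_A\left(|D\phi_A|^2+|D\tilde\phi_A|^2\right)-V_0,$$

$$\begin{aligned}
V_0={}&2\sum_A(m\ell_A-k_A\Sigma)^2\left(|\phi_A|^2+|\tilde\phi_A|^2\right)\\
&+2g^2\Big[\Lambda^3-\sum_Ak_A\left(|\phi_A|^2-|\tilde\phi_A|^2\right)\Big]^2+8g^2\Big|\sum_Ak_A\bar\phi_A\tilde\phi_A\Big|^2 .
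\end{aligned} \tag{29}$$

The single wall (23) tends to $\Sigma=m\tanh2my$, with

$$|\phi_{2,\pm2}|^2=\frac{\Lambda^3}2u_\pm^2,\qquad |\phi_{2,0}|^2=\Big(\Lambda^3-\frac{8m^2}{g^2}\Big)u_+u_-,\qquad |\phi_{3,\pm1}|^2=\frac{4m^2}{g^2}u_+u_-u_\pm . \tag{30}$$

Its tension tends to $4m\Lambda^3$. One checks directly that Eq. (30) solves the global BPS equation $\Sigma'=2g^2(\Lambda^3-\sum_Ak_A|\phi_A|^2)$.

The two end vacua are isolated local minima at weak gravity. At $\Sigma=\pm m$, the only hypermultiplet with $m\ell_A=k_A\Sigma$ is the one with $(k,\ell)=(2,\pm2)$, and it is the one that condenses. The first term of $V_0$ gives mass to $\Sigma$ and to all the other hypermultiplets. The remaining terms give mass to the modulus of the condensate and to its partner $\tilde\phi$. Thus the Hessian of $V_0$ is positive transverse to the gauge orbit. In the variables (27), both $V/\kappa^2$ and the positions of its two critical points depend smoothly on $\kappa$, so this positivity persists for small $\kappa$.

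**Relation to the Eguchi–Hanson wall.** Include the two hypermultiplets of charge one, take $\lambda$ at its upper bound in Eq. (18), and let $\varepsilon\to0$ at fixed $\xi$. All the fields of charges two and three then vanish, and

$$x_{1,\pm1}\to\frac{\xi}{1+\xi}\,\frac{1\pm\tanh2my}{2},\qquad U\to-\frac\xi3\left[\ln\cosh2my+2amy\right]+\text{const}. \tag{31}$$

This is the solution of Ref. [7], whose parameters are $g_0M^0=m$ and $\kappa^2\Lambda^3=\xi/(1+\xi)$. At finite coupling, our metric (22) differs from theirs by the conformal factor $n^{2/3}$.

The solution of Ref. [7] cannot survive unchanged at finite coupling, whatever the cubic form. It obeys the quotient constraint $P_1=0$, so Eq. (11) would make $e^{2U}\mathcal N_1(M)$ constant. At an IR end this constant is zero. Then $n_t=0$ on the whole interval of $t$ swept by the wall, which contradicts $G_{tt}>0$. The same failure occurs in global supersymmetry [9].

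**Why a vector multiplet is needed.** Consider any theory (2) with $n_V=0$ and a smooth, complete target, and a BPS wall joining two zeros $q_\pm$ of $K$. Suppose that the flow of $K$ returns every point of the wall to itself after parameter time $2\pi/m_0$. This is the situation when the wall has a periodic phase modulus, with mass scale $m_0$. Then

$$\kappa^2T_w\in\{m_0,\,2m_0,\,3m_0,\dots\}. \tag{32}$$

This is a version for walls of the Witten–Bagger quantization of Newton's constant [13].

To prove it, let $\Phi$ be the isometry obtained by following $K$ for time $2\pi/m_0$. It acts on the rank-three bundle of complex structures and preserves both the connection and $\vec P$. Since it fixes the wall pointwise, it defines a parallel field of rotations along the wall.

Write $\vec P=\mathcal W\vec Q$, where $\vec Q$ is the continuous unit vector in the supersymmetry projection. Because $\mathcal W'=|q'|^2>0$, the function $\mathcal W$ vanishes at most once. Hence the rotations are about $\vec Q$, and their angle is constant modulo $2\pi$.

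At a zero of $K$, the $sp(1)$ part of $\nabla K$ is $\frac12\vec P\cdot\vec J$, up to a sign convention. This is Eqs. (2.48)–(2.49) of Ref. [3] in our normalization. The rotation angle at $q_\pm$ is therefore $2\pi\mathcal W(q_\pm)/m_0$, up to a common sign. Equating the two angles gives $\mathcal W(q_+)-\mathcal W(q_-)\in m_0\mathbb Z$. This difference is positive, which proves Eq. (32).

Thus $\kappa$ cannot tend to zero at finite $m_0$ and $T_w$ in such a model. For the wall (31), $m_0=2m$ and $\kappa^2T_w=2\xi m_0$, so smoothness requires $2\xi\in\mathbb Z$. This includes the smooth values listed in Ref. [7]. Our walls escape the argument because $K=M^IK_I$ changes along the wall. For the same reason they escape the connectedness argument of Ref. [4]: the two vacua are zeros of different Killing vectors.

## Discussion

We have obtained closed-form supersymmetric Randall–Sundrum walls with a smooth symmetric target, a finite gauge coupling and a continuous weak gravity limit. They answer the question of Ref. [3] affirmatively, for every very special geometry with a suitable choice of hypermultiplets. They also show that one vector multiplet is enough to remove the conical singularity of Refs. [7,8], although the solution changes.

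For $|a|<1$, the potential at the maximum of the warp factor is $\frac12|\varphi'|^2>0$. As in Ref. [7], the walls therefore lie outside the hypotheses of the no-go theorem of Ref. [14].

The construction has limits. The main family requires a sufficiently strong gauge coupling, as in Eq. (28), and it covers a $p$-dimensional set of wall positions rather than the whole moduli space. We have no closed form at finite coupling for the model with only the two hypermultiplets of Ref. [7]. The analysis is classical, with real charges; the gauge group of the main model is compact when $\xi$, $a$ and the $\mu_j$ are rational. We make no claim about an embedding in string theory.
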